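\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bo}{{\bf 0}}
\newcommand{\ba}{{\bf a}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sphere}{{\bf S}}

\begin{document}

\title[Lipschitz classification of Brieskorn singularities]{Choking exponents and the Lipschitz classification of Brieskorn singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Brieskorn hypersurface singularities of every dimension $n\geq 2$ up to bi-Lipschitz homeomorphism for the inner metric, with no subanalyticity assumption. The tool is a sequence of choking exponents, which measure how long the cycles of a small ball survive when the ball grows. The inner geometry determines the exponents of the equation, except for certain metrically conic germs of odd dimension, whose equivalence is decided by an explicit arithmetic condition. Exceptions do occur, and show that the multiplicity of a Brieskorn singularity is not an inner invariant. The outer geometry always determines the exponents.
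\end{abstract}

\maketitle

\section{Introduction}

A complex analytic germ in $\C^{n+1}$ carries an \emph{outer metric}, the restriction of the Euclidean distance, and an \emph{inner metric}, given by the lengths of paths in the germ. Birbrair and Fernandes \cite{BF} discovered that the inner geometry of a normal surface need not be conic. Its classification was completed by Birbrair, Neumann and Pichon \cite{BNP}, and extended to non-isolated surface singularities by Cherik \cite{Ch}. In higher dimensions much less is known, even for the Brieskorn hypersurfaces
$$X(\ba)=\{z\in\C^{n+1} : z_0^{a_0}+\dots+z_n^{a_n}=0\},\qquad 2\leq a_0\leq\dots\leq a_n .$$
Their embedded topological type determines $\ba$ \cite{YS}, but as abstract germs infinitely many of them are homeomorphic to $(\R^{2n},\bo)$ when $n\geq 3$ \cite{Br}.

Birbrair, Fernandes, Grandjean and O'Shea \cite{BFGO} introduced \emph{choking horns}, families of small cycles which bound only large chains. They used them to prove that the germs $X(2,\dots,2,k)$ are pairwise inequivalent under subanalytic inner bi-Lipschitz homeomorphisms. In the appendix to that paper Neumann distinguished further examples by separating sets. Kerner and Mendes \cite{KM}, extending work on surfaces \cite{BFN1}, found fast cycles on a large class of weighted homogeneous germs and their perturbations. On $X(\ba)$ the vanishing rate of their cycles is governed by the ratio of the two largest distinct exponents, and they deduce that a subanalytically metrically conic $X(\ba)$ has $a_1=a_n$. For the outer metric, Fernandes, Jelonek and Sampaio \cite{FJS} proved the invariance of the smallest exponent and of the number of times it occurs.

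These results leave two questions:\\
- Exactly when do two Brieskorn singularities have the same inner geometry?\\
- Does the outer geometry determine all the exponents?

We answer both. To a germ we attach \emph{choking exponents} $q_k$, by asking how much a small inner ball must be enlarged before its $k$-cycles bound. This is a quantitative form of the idea of \cite{BFGO}, written in the language of persistent homology, and it is related to Metric, Vanishing and Moderately Discontinuous Homology \cite{BB,Va,FHPS}. We determine this persistence for all small balls of $X(\ba)$, and find that $q_k=a_{k+1}/a_k$ for $1\leq k\leq n-1$ (Theorem \ref{thm:exponents}). The case $\ba=(2,\dots,2,a_n)$ already gives the theorem of \cite{BFGO} without subanalyticity.

The main result (Theorem \ref{thm:main}) says that the inner geometry determines $\ba$, unless $n$ is odd and $\ba=(a,b,\dots,b)$ with $a\mid b$. In that case the integer $(a-1)((b-1)^n+1)/b$, together with the parity of $(a-1)b/a$ when $n\neq 3,7$, is a complete invariant. For instance $X(4,4,4,4)$ and $X(2,6,6,6)$ have the same inner geometry (Theorem \ref{thm:examples}). For the outer metric there is no exception (Theorem \ref{thm:outer}).

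\medskip
\noindent Notes: 1- Bi-Lipschitz homeomorphisms are germs preserving the origin. They refer to the inner metric unless we say otherwise, and they need not be subanalytic.\\
2- We always assume $n\geq 2$ and list exponents in non-decreasing order. We write $|z|=\max_i|z_i|$, and $\|z\|$ for the Euclidean norm. A prime marks the objects attached to a second germ $X'$.

\section{Elementary properties of choking exponents}

Let $X$ be a connected complex algebraic set containing $\bo$, let $d$ be its inner distance, and let $B(p,r)$ be the open ball of $(X,d)$ with center $p$ and radius $r$. For $k\geq 1$ and $0<r\leq R$ put
$$\beta_k(p;r,R)=\operatorname{rank}\big(H_k(B(p,r);\Q)\to H_k(B(p,R);\Q)\big).$$
This number cannot decrease when $[r,R]$ is replaced by a subinterval.

\begin{definition}
For $q>1$ let $\beta_k(q)=\limsup_{(p,R)\to(\bo,0)}\beta_k(p;R^q,R)$. The \emph{choking exponent} and the \emph{choking rank} of $(X,\bo)$ in degree $k$ are
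$$q_k=\sup\big(\{1\}\cup\{q>1:\beta_k(q)\neq 0\}\big),\qquad m_k=\sup_{q>1}\beta_k(q).$$
\end{definition}

An isolated singularity is \emph{metrically conic} if it is bi-Lipschitz homeomorphic to the cone over its link.

\begin{proposition}\label{prop:invariance}
The numbers $q_k$ and $m_k$ are bi-Lipschitz invariants. A metrically conic isolated singularity has $q_k=1$ for all $k$.
\end{proposition}

\begin{proof}
Let $\phi\colon (X,\bo)\to (X',\bo)$ be $L$-bi-Lipschitz. If $p$ and $R$ are small and $L^2r\leq R$, then
$$\phi(B(p,r))\subset B'(\phi(p),Lr)\subset B'(\phi(p),R/L)\subset\phi(B(p,R)),$$
so that
\begin{equation}\label{eq:interleave}
\beta_k(p;r,R)\leq\beta'_k(\phi(p);Lr,R/L).
\end{equation}
Hence $\beta_k(q)\leq\beta_k'(q')$ whenever $1<q'<q$. The same holds for $\phi^{-1}$, which proves the invariance.

In the cone over a closed smooth manifold, each small ball $B(p,r)$ is contractible in $B(p,Kr)$ for a fixed $K$. To see this, use a rescaled chart if $r/d(\bo,p)$ is small, and the radial contraction otherwise. So $\beta_k(q)=0$ for all $q>1$.
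\end{proof}

We compare inner balls with polydiscs by means of a uniform version of \cite[Lemma 2.4]{BFGO}.

\begin{lemma}\label{lem:diam}
There is a constant $C$ such that every connected subset $Z$ of $X\cap\{|z|\leq 2\}$ has $d$-diameter at most $C\sup_{z,z'\in Z}|z-z'|$.
\end{lemma}

\begin{proof}
By the pancake decomposition \cite{KO}, the set $X\cap\{|z|\leq 2\}$ is a union of closed sets $Y_1,\dots,Y_l$ on each of which $d(z,z')\leq C_0|z-z'|$. Since $Z$ is connected, any two of its points are joined by a chain of at most $l$ of the sets $Z\cap Y_i$, each meeting the next. Take $C=lC_0$.
\end{proof}

\section{Choking in Brieskorn hypersurface singularities}

From now on $X=X(\ba)$, and $\Sigma(\ba)$ denotes its link. The \emph{weighted contraction} $z_i\mapsto\tau^{1/a_i}z_i$, $\tau\in[0,1]$, shows that $|p|\leq d(\bo,p)\leq(n+1)|p|$. It also shows that each punctured neighborhood $X\cap\{0<|z|<\eta\}$ is included in $X\setminus\{\bo\}\simeq\Sigma(\ba)$ by a homotopy equivalence. In particular homeomorphic germs have homotopy equivalent links.

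For a set $S$ of indices let $f_S=\sum_{i\in S}z_i^{a_i}$. We put
$$f_k=z_0^{a_0}+\dots+z_k^{a_k},\qquad \mu_k=(a_0-1)\cdots(a_k-1).$$

\begin{theorem}\label{thm:exponents}
For $1\leq k\leq n-1$ the germ $X(\ba)$ has $q_k=a_{k+1}/a_k$. If $a_k<a_{k+1}$, then $m_k=\mu_k$.
\end{theorem}

The proof uses Pham's retraction \cite{Ph}. For $S\neq\emptyset$ let $F_S=\{f_S=1\}\subset\C^S$, and let $J_S\subset F_S$ be the subset where all $z_i^{a_i}$ lie in $[0,1]$. It is a join of finite sets with $a_i$ elements, so it has the homotopy type of a wedge of $\prod_{i\in S}(a_i-1)$ spheres of dimension $\#S-1$.

\begin{lemma}\label{lem:pham}
There is a strong deformation retraction of $F_S$ onto $J_S$ along which no $|z_i|$ increases.
\end{lemma}

\begin{proof}
Let $u_i=z_i^{a_i}$. First shrink the imaginary parts of the $u_i$ linearly to $0$. Then move each $u_i$ linearly to $u_i^+/\sum_j u_j^+$, where $u^+=\max(u,0)$. Both steps preserve $\sum u_i=1$ and do not increase $|u_i|$. Each step lifts continuously by $z_i(\tau)=z_i\,(u_i(\tau)/u_i)^{1/a_i}$, with the principal root, and with $z_i(\tau)=0$ when $u_i(\tau)=0$.
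\end{proof}

For $p\in X$ and $s>0$ let
$$\rho_i(s)=s\max(s,|p_i|)^{a_i-1}.$$
Up to constants this is the variation of $z_i^{a_i}$ on the disc $|z_i-p_i|\leq s$. Note that $\rho_i(\lambda s)\geq\lambda\rho_i(s)$ for $\lambda\geq1$. For $1\leq k\leq n-1$ we call $s$ a \emph{$k$-choking scale at $p$} if
\begin{equation}\label{eq:scale}
\max_{i\leq k}|p_i|\leq s\qquad\text{and}\qquad\max_{j>k}\rho_j(s)<|f_k(p)|\leq s^{a_k}.
\end{equation}
These scales form an interval, possibly empty. The next result says that, up to constants, it is the interval of radii on which $k$-cycles survive.

\begin{proposition}\label{prop:balls}
There is a constant $K>1$ such that the following holds for $1\leq k\leq n-1$, for $p\in X$ with $|p|\leq1$, and for $0<K^2r\leq R\leq 1/K$.
\begin{enumerate}
\item[1.] If $\beta_k(p;r,R)\neq0$, then every $s\in[Kr,R/K]$ is a $k$-choking scale at $p$, and $\beta_k(p;r,R)\leq\mu_k$.
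\item[2.] If $r/K$ and $KR$ are $k$-choking scales at $p$, then $\beta_k(p;r,R)=\mu_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=n+1$. Given $s>0$, put $I=\{i:|p_i|\leq s\}$ and $w=f_I(p)$. Call $s$ \emph{good} if for all $i$
$$|p_i|\notin(s/2,s]\qquad\text{and}\qquad\rho_i(s)\notin\big[\,|w|/(2N),\,2|w|\,\big).$$
Along a geometric progression of ratio $4N$, the first condition fails at most once for each $i$. The second fails at most once for each $i$ and each of the at most $N+1$ values of $w$. Hence every interval $[s_0,\Lambda s_0]$, with $\Lambda=(4N)^{N(N+2)}$, contains a good scale.

Fix a good $s<1$ and write $\rho_i=\rho_i(s)$. Put
$$D_i=\{|z_i|\leq s\}\quad(i\in I),\qquad D_j=\{p_j(1+\zeta)^{1/a_j}:|\zeta|\leq s/|p_j|\}\quad(j\notin I).$$
For $j\notin I$ the function $u_j=z_j^{a_j}$ maps $D_j$ homeomorphically onto the closed disc $\Delta_j$ with center $p_j^{a_j}$ and radius $\rho_j$. For every index $i$, the set $D_i$ lies between the discs with center $p_i$ and radii $2^{-a_i}s$ and $2s$. Let $Q=X\cap\prod_iD_i$, and let $Q^0$ be the path component of $p$ in $Q$. By Lemma \ref{lem:diam} there is a constant $C_1>1$, depending only on $\ba$, with
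\begin{equation}\label{eq:box}
B(p,s/C_1)\subset Q^0\subset B(p,C_1s).
\end{equation}

\smallskip
\noindent{\tt Claim.} If $H_k(Q;\Q)\neq0$, then it has dimension $\mu_k$, and $s$ is a $k$-choking scale at $p$.

\smallskip
Suppose first that $w=0$, or that $\rho_j\geq|w|$ for some $j\notin I$. Since $\sum_{j\notin I}p_j^{a_j}=-w$, there are points $u_j^*\in\Delta_j$, $j\notin I$, with sum $0$. Then
$$z_i\mapsto\tau^{1/a_i}z_i\quad(i\in I),\qquad u_j\mapsto\tau u_j+(1-\tau)u_j^*\quad(j\notin I)$$
contracts $Q$ within itself, contrary to the hypothesis.

So $w\neq0$, and the set $S=\{i:\rho_i\geq2|w|\}$ is contained in $I$. As $s$ is good, $\rho_j<|w|/(2N)$ for $j\notin S$. On the contractible set $T=\prod_{j\notin S}D_j$ the function $g=-\sum_{j\notin S}z_j^{a_j}$ satisfies
$$|g-w|\leq\sum_{j\notin I}|z_j^{a_j}-p_j^{a_j}|+\sum_{j\in I\setminus S}|z_j|^{a_j}\leq\sum_{j\notin S}\rho_j<|w|/2 .$$
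In particular $f_S(p)=g(p)\neq0$, so $S\neq\emptyset$. Choose continuous roots of $g$ on $T$ and substitute $z_i=g^{1/a_i}\zeta_i$ for $i\in S$. This identifies $Q$ with
$$\{(\zeta,y)\in F_S\times T:|\zeta_i|^{a_i}\leq\rho_i/|g(y)|\text{ for }i\in S\}.$$
Since $\rho_i/|g|>1$, Lemma \ref{lem:pham} deformation retracts this set onto $J_S\times T$. Hence $\#S=k+1$. For $i\in S$ and $j\notin S$ we have
$$s^{a_j}\leq\rho_j<|w|/2<|f_S(p)|<2|w|\leq s^{a_i},$$
so $a_j>a_i$. Therefore $S=\{0,\dots,k\}$. These inequalities and $S\subset I$ give \eqref{eq:scale}, and the claim is proved.

\medskip
Let $K\geq\Lambda C_1$. To prove 1, choose good scales in $[C_1r,\Lambda C_1r]$ and in $[R/(\Lambda C_1),R/C_1]$. For both of them \eqref{eq:box} gives $B(p,r)\subset Q^0\subset B(p,R)$. By the claim, $\beta_k(p;r,R)\leq\mu_k$ and both scales are $k$-choking. The interval between them contains $[Kr,R/K]$.

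To prove 2, let $v=f_k(p)\neq0$ and $F=\{f_k=v\}\subset\C^{k+1}$, and put
$$E=\{(x,p_{k+1},\dots,p_n):x\in F,\ |x|\leq r/K\}\subset X .$$
We have $|v|\leq(r/K)^{a_i}$ for $i\leq k$, so by Lemma \ref{lem:pham} the projection $E\to F$ is a homotopy equivalence. Thus $E$ is connected, because $k\geq1$. It contains $p$, so $E\subset B(p,r)$ once $K>2C$. On the other hand, for $z\in B(p,R)$ and $K\geq 2^{a_n+1}N$,
$$|f_k(z)-v|\leq\sum_{j>k}|z_j^{a_j}-p_j^{a_j}|\leq 2^{a_n}\sum_{j>k}\rho_j(R)\leq\frac{2^{a_n}}{K}\sum_{j>k}\rho_j(KR)<\frac{|v|}{2}.$$
Hence $z\mapsto\big((v/f_k(z))^{1/a_i}z_i\big)_{i\leq k}$ extends the projection $E\to F$ to $B(p,R)$. So $H_k(E;\Q)\cong\Q^{\mu_k}$ injects into $H_k(B(p,R);\Q)$. This gives $\beta_k(p;r,R)\geq\mu_k$, and equality follows from 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponents}]
Suppose that $q>1$ and $\beta_k(q)\neq0$. By Proposition \ref{prop:balls}, $\beta_k(q)\leq\mu_k$ and $(R/K)^{a_{k+1}}<(KR^q)^{a_k}$ for arbitrarily small $R$. Hence $q\leq\gamma:=a_{k+1}/a_k$.

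Conversely let $1<q<\gamma$. For small $t>0$ take $p\in X$ with $p_{k+1}=t$, $p_k^{a_k}=-t^{a_{k+1}}$, and all other coordinates zero. Every $s\in[t^\gamma,t)$ is a $k$-choking scale at $p$. Thus $\beta_k(p;R^q,R)=\mu_k$ for $R=t/(2K)$ and $t$ small, and $\beta_k(q)=\mu_k$.
\end{proof}

The choking exponents only give ratios of exponents. We get more by locating the points where choking takes place.

\begin{proposition}\label{prop:sections}
Let $\phi\colon X(\ba)\to X(\ba')$ be a bi-Lipschitz homeomorphism, and suppose that $a_1<a_n$. Let $k$ be the largest index with $a_k<a_{k+1}$. Then $\Sigma(a_0,\dots,a_k)$ and $\Sigma(a'_0,\dots,a'_k)$ are homotopy equivalent. If $k\leq n-2$, so are $\Sigma(a_{k+1},\dots,a_n)$ and $\Sigma(a'_{k+1},\dots,a'_n)$.
\end{proposition}

\begin{proof}
We have $k\geq1$, and by Theorem \ref{thm:exponents} the index $k$ is the same for $\ba'$. Write $z=(x,y)\in\C^{k+1}\times\C^{n-k}$, $c=a_n$ and $g(y)=\sum_{j>k}z_j^c$. Below, a \emph{sequence} is a sequence $p_\nu=(x_\nu,y_\nu)$ in $X\setminus\{\bo\}$ tending to $\bo$, and all conditions are meant for large $\nu$. Call it \emph{thin} if $|x_\nu|=o(|p_\nu|)$. Call it \emph{choked} if $\beta_k(p_\nu;r_\nu,\epsilon|p_\nu|)\neq0$ for some $\epsilon>0$ and some $r_\nu=o(|p_\nu|)$. As $|\phi(p)|$ is comparable to $|p|$, inequality \eqref{eq:interleave} shows that $\phi$ and $\phi^{-1}$ preserve choked sequences.

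\smallskip
\noindent{\tt Claim 1.} A sequence is choked if and only if it is thin and $|g(y_\nu)|>\epsilon_0|p_\nu|^c$ for some $\epsilon_0\in(0,1)$.

\smallskip
If it is choked, then $Kr_\nu$ and $\epsilon|p_\nu|/K$ are $k$-choking scales at $p_\nu$. The first shows that the sequence is thin, so its largest coordinate has an index $j>k$. The second then gives $|g(y_\nu)|=|f_k(p_\nu)|>\epsilon|p_\nu|^c/K$. Conversely, under the stated conditions every $s$ with
$$\max\big(|x_\nu|,(n|p_\nu|^c)^{1/a_k}\big)\leq s\leq\epsilon_0|p_\nu|$$
is $k$-choking. The left side is $o(|p_\nu|)$ since $c>a_k$, and part 2 of Proposition \ref{prop:balls} applies.

\smallskip
\noindent{\tt Claim 2.} A sequence $p_\nu$ is thin if and only if for each $\delta>0$ there is a choked sequence $\tilde p_\nu$ with $d(p_\nu,\tilde p_\nu)\leq\delta|p_\nu|$.

\smallskip
The condition is sufficient because choked sequences are thin. Let $p_\nu$ be thin, let $0<\delta<1/2$, and consider the compact set
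$$Z_\nu=\{(x,y)\in X:|x|\leq\delta|p_\nu|,\ |y-y_\nu|\leq\delta|p_\nu|\},$$
which contains $p_\nu$. On the polydisc $|y-y_\nu|\leq\delta|p_\nu|$ we have $|g(y)|\leq n(2|p_\nu|)^c\leq(\delta|p_\nu|)^{a_k}$. So each fiber of $Z_\nu$ over this polydisc is non-empty and connected: use Lemma \ref{lem:pham} if $g(y)\neq0$, and the weighted contraction if $g(y)=0$. Hence $Z_\nu$ is connected, and its $d$-diameter is at most $2C\delta|p_\nu|$. As $g$ is monic of degree $c$ in $z_n$, Cauchy's inequality gives a point $\tilde y_\nu$ of the polydisc with $|g(\tilde y_\nu)|\geq(\delta|p_\nu|)^c$. Put $\tilde x_\nu=(0,\dots,0,(-g(\tilde y_\nu))^{1/a_k})$. Then $(\tilde x_\nu,\tilde y_\nu)\in Z_\nu$ is choked by Claim 1. Since $\delta$ is arbitrarily small, Claim 2 is proved.

\medskip
It follows that $\phi$ and $\phi^{-1}$ preserve thin sequences. Therefore they preserve the two classes
$$\mathcal S_1:\ |y_\nu|=O(|x_\nu|),\qquad\quad\mathcal S_2:\ |x_\nu|=o(|y_\nu|)\ \text{ and }\ g(y_\nu)=o(|y_\nu|^c).$$
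Indeed, $\mathcal S_1$ consists of the sequences with no thin subsequence, and $\mathcal S_2$ of the thin sequences with no choked subsequence.

Let $(\mathcal S,A)$ be either $(\mathcal S_1,\{0,\dots,k\})$ or, if $k\leq n-2$, the pair $(\mathcal S_2,\{k+1,\dots,n\})$. Let $Y$ be the set of non-zero points of $X$ with $z_j=0$ for all $j\notin A$. All sequences in $Y$ belong to $\mathcal S$. Put $\theta(z)=f_A(z)/\sum_{i\in A}|z_i|^{a_i}$; this tends to $0$ along each sequence of $\mathcal S$. On $X\cap\{|\theta|<1/2\}$ define $G_\tau$, $\tau\in[0,1]$, by
$$z_i\mapsto z_i\Big(1-\tau\theta(z)\frac{|z_i|^{a_i}}{z_i^{a_i}}\Big)^{1/a_i}\quad(i\in A),\qquad z_j\mapsto(1-\tau)^{1/a_j}z_j\quad(j\notin A),$$
where zero coordinates remain zero. This homotopy is continuous. It multiplies both $f_A$ and the complementary sum by $1-\tau$, so it takes values in $X$. It fixes $Y$, it starts at the inclusion, and $G_1$ takes values in $Y$. It changes $|z_i|$, $i\in A$, by a factor in $[1/2,2]$, and it increases neither the other $|z_j|$ nor $|f_A|$. Consequently $G_{\tau_\nu}(p_\nu)$ belongs to $\mathcal S$ whenever $p_\nu$ does, for any choice of $\tau_\nu$.

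Hence $G_1\circ\phi^{-1}\circ G'_\tau\circ\phi$ is defined for all $\tau$ on some punctured neighborhood of $\bo$ in $Y$; otherwise a sequence of points where it is undefined would contradict the properties above. This is a homotopy from the inclusion to $\psi'\circ\psi$, where $\psi=G_1'\circ\phi$ and $\psi'=G_1\circ\phi^{-1}$. The same holds for $\psi\circ\psi'$. Both maps tend to $\bo$ at $\bo$, and the sets $Y\cap\{|z|<\eta\}$ and $Y'\cap\{|z|<\eta\}$ are included in $Y$ and $Y'$ by homotopy equivalences. So $Y\simeq Y'$, which is the assertion.
\end{proof}

\section{Metrically conic Brieskorn singularities}

We turn to the germs with $a_1=a_n$. In the following theorem the sufficiency for $n=2$ is due to \cite{BFN2}, and the necessity for subanalytic homeomorphisms to \cite{KM}.

\begin{theorem}\label{thm:conic}
The germ $X(\ba)$ is metrically conic if and only if $a_1=a_n$.
\end{theorem}

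\begin{proof}
Necessity follows from Proposition \ref{prop:invariance} and Theorem \ref{thm:exponents}. Let $\ba=(a,b,\dots,b)$, and write $X=\{z^a+g(y)=0\}$ with $z\in\C$ and $y\in\C^n$. The manifold $M=X\cap\{\|y\|=1\}$ is diffeomorphic to the link. Parameterize a punctured neighborhood of $\bo$ by $(0,1]\times M$, through $(t,z,y)\mapsto(t^{b/a}z,ty)$. Put $\epsilon=t^{b/a-1}\leq1$. As $\partial_t(t^{b/a}z)$ is bounded, the Riemannian metric of $X$ is uniformly equivalent to
\begin{equation}\label{eq:metric}
dt^2+t^2\big(\|dy\|^2+\epsilon^2|dz|^2\big).
\end{equation}
The cone metric is the same expression with $1$ in place of $\epsilon$.

The restriction of $g$ to the unit sphere is a submersion near its zero set $W$. So for small $\delta$, the part of the sphere where $|g|\leq\delta^a$ is a product of $W$ and a disc, with coordinates $(\xi,-g)$. Then $U=M\cap\{|z|\leq\delta\}$ is a product of $W$ and a disc, with coordinates $(\xi,z)$. Outside $U$ we have $|dz|\leq\mathrm{const}\cdot\|dy\|$, so the two metrics are uniformly equivalent there. On $(0,1]\times U$ the metric \eqref{eq:metric} is uniformly equivalent to
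\begin{equation}\label{eq:metric2}
dt^2+t^2\big(\|d\xi\|^2+(|z|^{a-1}+\epsilon)^2|dz|^2\big).
\end{equation}
Define a homeomorphism $\Phi$ of $(0,1]\times M$ as the identity outside $(0,1]\times U$, and inside by
$$\Phi(t,\xi,z)=(t,\xi,\zeta),\qquad\zeta=z\,\frac{|z|^{a-1}+\epsilon}{\delta^{a-1}+\epsilon}.$$
For fixed $t$, both singular values of the differential of $z\mapsto\zeta$ are uniformly comparable to $|z|^{a-1}+\epsilon$. Moreover $t\,\partial_t\zeta$ is bounded. Thus $\Phi$ pulls $dt^2+t^2(\|d\xi\|^2+|d\zeta|^2)$ back to a metric uniformly equivalent to \eqref{eq:metric2}. So $\Phi$, as a map from $X$ to the cone, changes lengths by bounded factors, and it extends to the vertex as a bi-Lipschitz homeomorphism.
\end{proof}

It remains to compare the links. For $2\leq a\leq b$ let $\Sigma_n(a,b)=\Sigma(a,b,\dots,b)$, with $b$ repeated $n$ times. For odd $n$ let
$$r_n(a,b)=(a-1)\,\frac{(b-1)^n+1}{b}.$$

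We recall some classical facts \cite{Ph,Br,Mi1}. Put $[m]=1+t+\dots+t^{m-1}$ and $M_m=\Z[t]/([m])$. The middle homology of the Milnor fiber of $X(\ba)$ is $H=M_{a_0}\otimes\dots\otimes M_{a_n}$. The monodromy is $h=t_0\cdots t_n$, where $t_i$ is multiplication by $t$ in the $i$-th factor. The radical of the intersection form is $\ker(h-1)$. The group $H_{n-1}(\Sigma(\ba);\Z)$ is isomorphic to the cokernel of $h-1$, and to the cokernel of the intersection form.

Let $P=\Z[t]/(t^b-1)$, and let $t$ act diagonally on tensor products over $\Z$. If a $P$-module $E$ is $\Z$-free, then $P\otimes E$ is $P$-free. There are exact sequences
\begin{equation}\label{eq:sequences}
0\to\Z\to P\to M_b\to0,\qquad 0\to M_b\to P\to\Z\to0 .
\end{equation}
Tensor the second with $M_b$ and compare it with the first. Schanuel's lemma gives
\begin{equation}\label{eq:stable}
(M_b\otimes M_b)\oplus P\cong\Z\oplus P^{b-1}.
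\end{equation}

\begin{lemma}\label{lem:homology}
Suppose that $(a,b)\neq(a',b')$. The groups $H_{n-1}(\Sigma_n(a,b);\Z)$ and $H_{n-1}(\Sigma_n(a',b');\Z)$ are isomorphic if and only if $n$ is odd, $a\mid b$, $a'\mid b'$ and $r_n(a,b)=r_n(a',b')$. When $n$ is odd and $a\mid b$, the first group is free of rank $r_n(a,b)$.
\end{lemma}

\begin{proof}
Eliminating $t_0$ from the cokernel of $h-1$ shows that the first group is $\Gamma=M_b^{\otimes n}/[a]M_b^{\otimes n}$. By \eqref{eq:stable}, after adding the same free module to both sides, $M_b^{\otimes n}$ becomes isomorphic to $\Z\oplus P^{\ell}$ for even $n$, and to $M_b\oplus P^\ell$ for odd $n$. Counting ranks gives
$$\ell=\frac{(b-1)^n-1}{b}\quad(n\text{ even}),\qquad\ell=\frac{(b-1)^n+1}{b}-1\quad(n\text{ odd}).$$
In both cases $\ell$ vanishes for $b=2$ and is strictly increasing in $b$.

Let $e=\gcd(a,b)$. The Euclidean algorithm gives $M_b/[a]M_b=M_e\cong\Z^{e-1}$ and
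$$P/[a]P=\Z[t]/\big(t^e-1,\tfrac ae[e]\big)\cong\Z^{e-1}\oplus\Z/\tfrac ae .$$
Finitely generated abelian groups can be cancelled from direct sums, so
$$\Gamma\cong\begin{cases}\Z^{\ell(e-1)}\oplus(\Z/\frac ae)^\ell\oplus\Z/a&\text{if $n$ is even},\\ \Z^{(\ell+1)(e-1)}\oplus(\Z/\frac ae)^\ell&\text{if $n$ is odd}.\end{cases}$$
Note that $e<a$ forces $b>2$, hence $\ell\geq1$.

For even $n$, the exponent of the torsion subgroup is $a$. If this subgroup is not cyclic, its minimal number of generators is $\ell+1$. If it is cyclic, then $e=a$ and the rank of $\Gamma$ is $\ell(a-1)$. Either way $\Gamma$ determines $(a,b)$.

For odd $n$, there is torsion exactly when $e<a$. The torsion then determines $\ell$ and $a/e$, and the rank determines $e$; so again $\Gamma$ determines $(a,b)$. If $e=a$, the group is free of rank $r_n(a,b)$.
\end{proof}

\begin{proposition}\label{prop:links}
Let $n$ be odd, $a\mid b$, $a'\mid b'$ and $r_n(a,b)=r_n(a',b')$. If $n\in\{3,7\}$, or if $(a-1)b/a$ and $(a'-1)b'/a'$ have the same parity, then $\Sigma_n(a,b)$ and $\Sigma_n(a',b')$ are bi-Lipschitz homeomorphic. Otherwise they are not homotopy equivalent.
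\end{proposition}

\begin{proof}
Since $n\geq3$, the compact Milnor fiber $F$ bounded by $\Sigma=\Sigma_n(a,b)$ is a $2n$-disc with $n$-handles attached \cite[Theorem 6.6]{Mi1}. By Wall \cite{Wa}, such handlebodies are classified up to diffeomorphism by the group $H=H_n(F)$, the intersection form, and the function $\alpha\colon H\to\pi_{n-1}(SO(n))$ which gives the normal bundles of embedded spheres. Orthogonal sums correspond to boundary connected sums, and
$$\alpha(x+y)=\alpha(x)+\alpha(y)+(x\cdot y)\,\tau,$$
where $\tau$ is the class of the tangent bundle $T\sphere^n$. This class is zero for $n=3,7$ and has order $2$ for the other odd $n\geq3$.

Let $V$ be the Seifert form. The function $x\mapsto V(x,x)\tau$ obeys the same addition rule as $\alpha$. It agrees with $\alpha$ on a basis of vanishing cycles, since these have normal bundle $T\sphere^n$ and $V(x,x)=\pm1$. Thus $\alpha(x)=V(x,x)\tau$ for all $x$.

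\smallskip
\noindent{\tt Claim.} The number $V(x,x)$ is even for all $x$ in the radical $H^h=\ker(h-1)$ if and only if $(a-1)b/a$ is even.

\smallskip
The function $V(x,x)\bmod 2$ is additive on $H^h$. The Seifert form of a sum of functions in separate variables is, up to sign, the tensor product of their Seifert forms \cite{Sa}. So, up to sign and transposition, $V(x,y)$ is the coefficient of $1$ in $x\bar y\prod_i(1-t_i)$. This is computed in the group ring of $G=\prod_i\langle t_i\mid t_i^{a_i}\rangle$, and the bar inverts the group elements.

We have $h^b=1$. Let $\mathcal N=1+h+\dots+h^{b-1}$. The only powers of $h$ occurring in $\prod_i(1-t_i)$ are $1$ and $h$, both with coefficient $1$. Hence $V(\mathcal Ng,\mathcal Ng)=\pm2b$ for $g\in G$. Our function therefore factors through the Tate cohomology group $\widehat H^0(\Z/b;H)=H^h/\mathcal NH$. By \eqref{eq:stable}, and by the second sequence of \eqref{eq:sequences} tensored with $M_a$, this group is
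$$\widehat H^0(\Z/b;M_a\otimes M_b)\cong\widehat H^{-1}(\Z/b;M_a)=M_a/(t-1)M_a\cong\Z/a .$$

We exhibit a generator. The link of the plane curve $z_0^a+z_1^b=0$ has $a$ components, with pairwise linking numbers $b/a$, and their sum is zero in the homology of the Milnor fiber. So one component gives a monodromy invariant class $x_{a,b}\in M_a\otimes M_b$ with self-linking number $\pm(a-1)b/a$. The class $x=x_{a,b}\otimes x_{b,b}^{\otimes(n-1)/2}$ lies in $H^h$, and
$$V(x,x)=\pm(a-1)\,\frac ba\,(b-1)^{(n-1)/2}.$$
If $jx=\mathcal Ny$, then $jV(x,x)=bV(y,x)$. Since $(a-1)(b-1)$ is prime to $a$, this implies $a\mid j$. Thus $x$ generates $H^h/\mathcal NH$. Finally $V(x,x)$ has the parity of $(a-1)b/a$, because $a-1$ is even when $b$ is odd. The claim is proved.

\medskip
By Lemma \ref{lem:homology} the cokernel of the intersection form is free of rank $r=r_n(a,b)$. So $H$ is the orthogonal sum of a unimodular lattice and of $H^h\cong\Z^r$. Choose a basis of $H^h$ such that $\alpha$ vanishes on all its members except possibly the first. Let $U$ be the unit tangent bundle of $\sphere^n$. By Wall's theorem, $\Sigma$ is the connected sum of a homotopy sphere with
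$$A_r=\#^r(\sphere^{n-1}\times\sphere^n)\qquad\text{or}\qquad B_r=U\,\#\,A_{r-1}.$$
We get $B_r$ when $n\neq3,7$ and $(a-1)b/a$ is odd, and $A_r$ otherwise. In dimension at least $5$, adding a homotopy sphere amounts to regluing a disc by a diffeomorphism of its boundary \cite{KeM}. The radial extension of this diffeomorphism is bi-Lipschitz. So $\Sigma$ is bi-Lipschitz homeomorphic to $A_r$ or $B_r$ respectively.

It remains to see that $A_r\not\simeq B_r$ for $n\neq3,7$. As $A_r$ embeds in $\R^{2n}$, the Pontryagin--Thom collapse gives a map of degree one from $\sphere^{2n}$ to the suspension of $A_r$. If $A_r\simeq B_r$, we get such a map to the suspension of $U$. Write $T\sphere^n=\xi\oplus\R$. Collapsing the corresponding section of $U$ gives the Thom space of $\xi$. Its suspension is the Thom space of $T\sphere^n$, which is $\sphere^n$ with a $2n$-cell attached by the Whitehead square $[\iota_n,\iota_n]$. The top class of this complex would then be spherical, so $[\iota_n,\iota_n]=0$. By Adams \cite{Ad} this happens only for $n=1,3,7$.
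\end{proof}

\section{The classification}

\begin{theorem}\label{thm:main}
Let $n\geq2$, and let $\ba\neq\ba'$ be non-decreasing $(n+1)$-tuples of integers at least $2$. The germs $X(\ba)$ and $X(\ba')$ are bi-Lipschitz homeomorphic for the inner metric if and only if the following three conditions hold:
\begin{enumerate}
\item[1.] $n$ is odd, $\ba=(a,b,\dots,b)$ and $\ba'=(a',b',\dots,b')$, with $a\mid b$ and $a'\mid b'$;
\item[2.] $(a-1)\dfrac{(b-1)^n+1}{b}=(a'-1)\dfrac{(b'-1)^n+1}{b'}$;
\item[3.] $n\in\{3,7\}$, or $(a-1)b/a\equiv(a'-1)b'/a'\pmod 2$.
\end{enumerate}
In particular, if $n$ is even or $a_1<a_n$, the inner geometry of $X(\ba)$ determines $\ba$.
\end{theorem}

We first draw two consequences.

\begin{theorem}\label{thm:outer}
If $X(\ba)$ and $X(\ba')$ are bi-Lipschitz homeomorphic for the outer metric, then $\ba=\ba'$.
\end{theorem}

\begin{proof}
Such a homeomorphism changes lengths by bounded factors, so it is inner bi-Lipschitz. If $\ba\neq\ba'$, conditions 1 and 2 hold. By \cite[Theorem 3.1]{FJS}, outer equivalent Brieskorn germs have the same smallest exponent, so $a=a'$. Since $r_n(a,b)$ is strictly increasing in $b$, we get $b=b'$, a contradiction.
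\end{proof}

\begin{theorem}\label{thm:examples}
There are infinitely many pairs of Brieskorn singularities in $\C^4$, of multiplicities $4$ and $2$, which are inner bi-Lipschitz homeomorphic. One of them is $X(4,4,4,4)$ and $X(2,6,6,6)$.
\end{theorem}

\begin{proof}
Take $n=3$, $a=4$, $a'=2$, and put $u=2b-3$, $v=2b'-3$. Condition 2 reads $v^2-3u^2=6$. Condition 1 reads $u\equiv5\pmod 8$ and $v\equiv1\pmod4$. Both are satisfied by $v+u\sqrt3=(9+5\sqrt3)(97+56\sqrt3)^j$ for all $j\geq0$. The first two solutions are $(b,b')=(4,6)$ and $(496,858)$.
\end{proof}

The two links in the first pair are circle bundles over K3 surfaces, and are well known to be diffeomorphic \cite{BG}. The idea of using diffeomorphic $5$-dimensional links to obtain Lipschitz equivalent germs of different multiplicities is due to Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV}, whose examples are cones of higher codimension.

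For surfaces the proof of Theorem \ref{thm:main} needs one more known topological invariant.

\begin{lemma}\label{lem:surface}
The fundamental group of $\Sigma(a,b,c)$ determines the number
$$\sigma=\sqrt{abc}\,\Big(\frac1a+\frac1b+\frac1c-1\Big).$$
\end{lemma}

\begin{proof}
By Milnor \cite{Mi2}, the group is finite of order $4/\sigma^2$ if $\sigma>0$, is infinite nilpotent if $\sigma=0$, and is a cocompact lattice in $\widetilde{SL}(2,\R)$ if $\sigma<0$. So only the case $\sigma<0$ remains. Let $l$ be the least common multiple of $a,b,c$. The link is Seifert fibered with Euler number $e=-abc/l^2$, over an orbifold with Euler characteristic $\chi=\sigma\sqrt{abc}/l$ \cite{NR}. When $\chi<0$, the fundamental group determines the Seifert invariants up to orientation \cite{OVZ}. Hence it determines $\chi^2/|e|=\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the three conditions hold, both germs are metrically conic by Theorem \ref{thm:conic}, and their links are bi-Lipschitz homeomorphic by Proposition \ref{prop:links}. Taking cones gives the required homeomorphism.

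Conversely, suppose that the germs are bi-Lipschitz homeomorphic. Their links are homotopy equivalent. By Proposition \ref{prop:invariance} and Theorem \ref{thm:exponents}, there is a number $\lambda>0$ with $a_i'=\lambda a_i$ for all $i\geq1$. Moreover $\mu_j=\mu_j'$ whenever $j\geq1$ and $a_j<a_{j+1}$.

If $a_1=a_n$, then $a_1'=a_n'$, and the three conditions follow from Lemma \ref{lem:homology} and Proposition \ref{prop:links}.

Assume now that $a_1<a_n$, and let $k\geq1$ be the largest index with $a_k<a_{k+1}$. We show that $\lambda=1$. Then $\mu_k=\mu_k'$ gives $a_0=a_0'$, which contradicts $\ba\neq\ba'$.

\smallskip
\noindent{\tt Case 1:} $k\leq n-2$. By Proposition \ref{prop:sections}, the links $\Sigma(a_n,\dots,a_n)$ and $\Sigma(a_n',\dots,a_n')$ in $n-k$ variables are homotopy equivalent. If $n-k=2$, they have $a_n$ and $a_n'$ components. If $n-k>2$, we apply Lemma \ref{lem:homology}, noting that $r_m(c,c)$ is strictly increasing in $c$. Either way $a_n=a_n'$.

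\smallskip
\noindent{\tt Case 2:} $k=n-1$ and $a_1<a_k$. Let $j\geq1$ be the largest index with $a_j<a_k$. Then
$$(a_k-1)^{k-j}=\mu_k/\mu_j=\mu'_k/\mu'_j=(a_k'-1)^{k-j},$$
so $a_k=a_k'$.

\smallskip
\noindent{\tt Case 3:} $k=n-1\geq2$ and $a_1=a_k$. Write $\ba=(a,b,\dots,b,c)$, and similarly for $\ba'$. By Proposition \ref{prop:sections}, $\Sigma_k(a,b)\simeq\Sigma_k(a',b')$. If $b\neq b'$, Lemma \ref{lem:homology} shows that $k$ is odd and $r_k(a,b)=r_k(a',b')$. This is incompatible with $\mu_k=\mu_k'$, because
$$\frac{r_k(a,b)}{\mu_k}=\frac{1+(b-1)^{-k}}{b}$$
is strictly decreasing in $b$.

\smallskip
\noindent{\tt Case 4:} $k=1$ and $n=2$. Write $\ba=(a,b,c)$. The numbers $q=c/b$ and $\mu=(a-1)(b-1)$ are the same for both germs. By Lemma \ref{lem:surface}, so is
$$\sigma=\frac{ab-c(\mu-1)}{\sqrt{abc}}=\sqrt{\frac aq}-(\mu-1)\sqrt{\frac qa}\,.$$
For fixed $q$ and $\mu\geq1$ this is strictly increasing in $a$. Hence $a=a'$, and then $b=b'$.

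\smallskip
In all cases $\lambda=1$, and the theorem is proved.
\end{proof}

\section{Further comments}

The choking exponents also obstruct H\"older equivalence. Suppose that $\phi$ and $\phi^{-1}$ are H\"older for the inner metrics, with exponent $\theta\leq1$ and constant $L$. Then \eqref{eq:interleave} holds with the radii $Lr^\theta$ and $(R/L)^{1/\theta}$ on the right, provided that the first is the smaller. Hence $q_k'\geq\theta^2q_k$. For example, when $k>l$ the germs $X(2,\dots,2,k)$ and $X(2,\dots,2,l)$ of \cite{BFGO} are not bi-H\"older homeomorphic with any exponent $\theta>\sqrt{l/k}$.

Theorem \ref{thm:main} decides the equivalence of any given pair, but we do not know whether its three conditions are met by some pair $\ba\neq\ba'$ when $n\geq5$; this is a Diophantine question. We have not shown that the homeomorphisms in the exceptional cases can be chosen subanalytic. Finally, Proposition \ref{prop:balls} relies on the separation of variables. It would be interesting to compute the choking exponents of an arbitrary weighted homogeneous isolated singularity.

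\begin{thebibliography}{BFGO}

\bibitem[Ad]{Ad} J.~F. Adams, \emph{On the non-existence of elements of Hopf invariant one}, Ann. of Math. 72 (1960).

\bibitem[BB]{BB} L. Birbrair, J.-P. Brasselet, \emph{Metric homology}, Comm. Pure Appl. Math. 53 (2000).

\bibitem[BF]{BF} L. Birbrair, A. Fernandes, \emph{Inner metric geometry of complex algebraic surfaces with isolated singularities}, Comm. Pure Appl. Math. 61 (2008).

\bibitem[BFGO]{BFGO} L. Birbrair, A. Fernandes, V. Grandjean, D. O'Shea, \emph{Choking horns in Lipschitz geometry of complex algebraic varieties}, with an appendix by W.~D. Neumann, J. Geom. Anal. 24 (2014).

\bibitem[BFN1]{BFN1} L. Birbrair, A. Fernandes, W.~D. Neumann, \emph{Bi-Lipschitz geometry of weighted homogeneous surface singularities}, Math. Ann. 342 (2008).

\bibitem[BFN2]{BFN2} L. Birbrair, A. Fernandes, W.~D. Neumann, \emph{Bi-Lipschitz geometry of complex surface singularities}, Geom. Dedicata 139 (2009).

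\bibitem[BFSV]{BFSV} L. Birbrair, A. Fernandes, J.~E. Sampaio, M. Verbitsky, \emph{Multiplicity of singularities is not a bi-Lipschitz invariant}, Math. Ann. 377 (2020).

\bibitem[BNP]{BNP} L. Birbrair, W.~D. Neumann, A. Pichon, \emph{The thick-thin decomposition and the bilipschitz classification of normal surface singularities}, Acta Math. 212 (2014).

\bibitem[BG]{BG} C.~P. Boyer, K. Galicki, \emph{Sasakian Geometry}, Oxford University Press, 2008.

\bibitem[Br]{Br} E. Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. 2 (1966).

\bibitem[Ch]{Ch} Y. Cherik, \emph{Inner Lipschitz geometry of complex surface germs with non-isolated singularities: a complete classification}, arXiv:2606.15941.

\bibitem[FJS]{FJS} A. Fernandes, Z. Jelonek, J.~E. Sampaio, \emph{On metric equivalence of the Brieskorn-Pham hypersurfaces}, arXiv:2404.06922.

\bibitem[FHPS]{FHPS} J. Fern\'andez de Bobadilla, S. Heinze, M. Pe Pereira, J.~E. Sampaio, \emph{Moderately discontinuous homology}, Comm. Pure Appl. Math. 75 (2022).

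\bibitem[KM]{KM} D. Kerner, R. Mendes, \emph{Fast vanishing cycles on perturbations of complex weighted-homogeneous complete intersection germs}, arXiv:2311.13423.

\bibitem[KeM]{KeM} M. Kervaire, J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963).

\bibitem[KO]{KO} K. Kurdyka, P. Orro, \emph{Distance g\'eod\'esique sur un sous-analytique}, Rev. Mat. Univ. Complut. Madrid 10 (1997).

\bibitem[Mi1]{Mi1} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies 61, Princeton, 1968.

\bibitem[Mi2]{Mi2} J. Milnor, \emph{On the $3$-dimensional Brieskorn manifolds $M(p,q,r)$}, in: Knots, Groups, and 3-Manifolds, Ann. of Math. Studies 84, Princeton, 1975.

\bibitem[NR]{NR} W.~D. Neumann, F. Raymond, \emph{Seifert manifolds, plumbing, $\mu$-invariant and orientation reversing maps}, in: Lecture Notes in Math. 664, Springer, 1978.

\bibitem[OVZ]{OVZ} P. Orlik, E. Vogt, H. Zieschang, \emph{Zur Topologie gefaserter dreidimensionaler Mannigfaltigkeiten}, Topology 6 (1967).

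\bibitem[Ph]{Ph} F. Pham, \emph{Formules de Picard-Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math. France 93 (1965).

\bibitem[Sa]{Sa} K. Sakamoto, \emph{The Seifert matrices of Milnor fiberings defined by holomorphic functions}, J. Math. Soc. Japan 26 (1974).

\bibitem[Va]{Va} G. Valette, \emph{Vanishing homology}, Selecta Math. 16 (2010).

\bibitem[Wa]{Wa} C.~T.~C. Wall, \emph{Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. 75 (1962).

\bibitem[YS]{YS} E. Yoshinaga, M. Suzuki, \emph{On the topological types of singularities of Brieskorn-Pham type}, Sci. Rep. Yokohama Nat. Univ. Sect. I 25 (1978).

\end{thebibliography}

\end{document}
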